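\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{exm}[thm]{Example}

\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}\newcommand{\bL}{\mathbb L}\newcommand{\bO}{\mathbb O}
\newcommand{\bP}{\mathbb P}\newcommand{\bR}{\mathbb R}\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
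\newcommand{\cU}{\mathcal U}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\Com}{\mathrm{Com}}\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\FM}{\mathrm{FM}}\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\THR}{THR}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sur}{Sur}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cyc}{Cyc}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\hocolim}{hocolim}\DeclareMathOperator*{\colim}{colim}

\title[Norms for compact Lie groups via configuration spaces]
{Norms for compact Lie groups via configuration spaces and multiplicative double coset formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a multiplicative norm $N_H^G$ for every closed subgroup $H$ of every compact Lie group $G$. Its input is an $E_L$-ring in genuine $H$-spectra, where $L$ is the tangent representation of $G/H$, and its output is homotopy invariant at all closed subgroups of $G$. On commutative rings it is isomorphic to the left adjoint of restriction, and for a reflection subgroup of $O(2)$ it is isomorphic to Real topological Hochschild homology. We then prove a multiplicative double coset formula for its restriction to an arbitrary closed subgroup, and we show that it is monoidal and transitive. We finish by computing its geometric fixed points.
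\end{abstract}

\maketitle

\section{Introduction}

Trace methods for algebraic and Hermitian $K$-theory start from topological Hochschild homology and its Real refinement $\THR$. These methods rely on genuine equivariant structure, for the circle group $\bT$ in the first case and for $O(2)$ in the second. One explanation for this structure is that both theories are multiplicative norms.

For finite groups $H\le G$, the norm $N_H^G$ from $H$-spectra to $G$-spectra is due to Hill, Hopkins, and Ravenel~\cite{HHR}. Topological Hochschild homology is interpreted as a norm $N_e^{\bT}$ in~\cite{ABGHLM,BDS}. Angelini-Knoll, Gerhardt, and Hill~\cite{AKGH} interpret $\THR$ as a norm $N_{D_2}^{O(2)}$, where $D_2$ is generated by a reflection. Their main theorem~\cite[Theorem~1.2]{AKGH} says that on commutative rings this functor is left Quillen adjoint to restriction, when equivalences of $O(2)$-spectra are tested on the family $\cR$ consisting of the trivial group and the reflection subgroups. They also obtain a double coset formula for the restriction to a finite dihedral group~\cite[Theorem~1.3]{AKGH}, and they point out the lack of a general formula of this kind.

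Blumberg, Hill, and Mandell~\cite{BHM} propose that for any compact Lie group the norm should be the factorization homology of $G/H$. They treat the circle group, and for general $G$ they state the expected properties as conjectures or as consequences of unpublished work. Brun, Dundas, and Stolz~\cite{BDS} study smash powers of commutative rings indexed on free $G$-spaces. Hilman, Juran, and Stewart~\cite{HJS} construct coherent norms along inclusions of finite index, and they announce future work of Juran and Stewart on arbitrary inclusions.

In this paper we construct the norm, and prove the adjunction and the double coset formula, with no restriction on the groups or on the family of subgroups. Let $H$ be a closed subgroup of a compact Lie group $G$, and let $L$ be the $H$-representation $T_{eH}(G/H)$. An \emph{$E_L$-ring} is an algebra in $H$-spectra over the Fulton--MacPherson operad $\cF_L$, the standard compact model for the little $L$-discs operad. It is \emph{flat} if its unit is a flat cofibration (Definition~\ref{def:flat}). Commutative rings are $E_L$-rings for every $L$. Rings with anti-involution are $E_\sigma$-rings, where $\sigma$ is the sign representation of $D_2$.

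\begin{defin}\label{def:intro}
Let $C_{G/H}(q)$ be the Fulton--MacPherson compactification of the space of $q$ ordered points in $G/H$, each equipped with a lift to $G$. The \emph{norm} of an $E_L$-ring $A$ is the $G$-spectrum
\[ N_H^GA=C_{G/H}\otimes_{\cF_L}A. \]
\end{defin}

The tensor product is a strict colimit, described in Section~\ref{sec:norm}: points of $G/H$ carry labels in $A$, and labels are multiplied when points collide. Throughout the paper, equivalences are tested on \emph{all} closed subgroups.

\begin{thm}\label{thm:A}
Let $H$ be a closed subgroup of a compact Lie group $G$.
\begin{enumerate}
\item Every $E_L$-ring has a functorial flat replacement, and $N_H^G$ takes equivalences between flat $E_L$-rings to equivalences of $G$-spectra.
\item On commutative ring $H$-spectra, $N_H^G$ is naturally isomorphic to the left adjoint of the restriction functor $\iota_H^*$. The derived norm is left adjoint to $\iota_H^*$ on the homotopy categories of commutative rings.
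\item If $H$ has finite index, then $N_H^G$ is the Hill--Hopkins--Ravenel norm. For a ring spectrum with anti-involution $A$, there is a natural isomorphism of $O(2)$-spectra $N_{D_2}^{O(2)}A\cong\THR(A)$.
\end{enumerate}
\end{thm}

The adjunction is also a Quillen adjunction (Theorem~\ref{thm:comm}). For $D_2\le O(2)$, this replaces the family $\cR$ in~\cite[Theorem~1.2]{AKGH} by the family of all closed subgroups.

Now let $K\le G$ be a second closed subgroup. A \emph{$K$-tube} in $G/H$ is an invariant open tubular neighborhood of a single $K$-orbit. Let $\cT_K(G/H)$ be the poset of finite disjoint unions of $K$-tubes, which we may regard as open subsets of $K\backslash G/H$. Keeping only the configurations in an open set $U$ gives a spectrum $N_UA$.

\begin{thm}[Multiplicative Double Coset Formula]\label{thm:B}
For closed subgroups $H,K\le G$ and a flat $E_L$-ring $A$, there is a natural equivalence of $K$-spectra
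\[ \iota_K^*N_H^GA\simeq\hocolim_{U\in\cT_K(G/H)}N_UA. \]
If $U$ consists of tubes about the double cosets $Kg_1H,\dots,Kg_rH$, then
\[ N_UA\simeq\bigwedge_{i=1}^rN_{K\cap g_iHg_i^{-1}}^K\,c_{g_i}A, \]
where $c_g$ denotes conjugation followed by restriction. An inclusion of tubes about orbits of the same type induces an equivalence.
\end{thm}

Thus the smash product over double cosets in the formula for finite groups becomes factorization homology over the double coset space. When this space is an interval, the result is a relative smash product of three norms (Corollary~\ref{cor:interval}). The formula of~\cite{AKGH} is one instance.

The next result uses the version $\cN_K^G$ of the norm that is defined on algebras over the little discs operad by a bar construction (Construction~\ref{con:discs}). Taking $K=H$ in part~(2) identifies the two versions.

\begin{thm}\label{thm:C}
Let $A$ and $A'$ be flat $E_L$-rings.
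\begin{enumerate}
\item There is a natural equivalence $N_H^G(A\wedge A')\simeq N_H^GA\wedge N_H^GA'$.
\item If $H\le K\le G$, then $N_H^KA$ is naturally equivalent to an algebra $B$ over the operad of little discs in $T_{eK}(G/K)$, and $\cN_K^GB\simeq N_H^GA$.
\end{enumerate}
\end{thm}

Finally, Theorem~\ref{thm:phi} gives a double coset formula for the geometric fixed points at any closed subgroup $K$. It has the following special case, in which $K^0$ is the identity component of $K$.

\begin{thm}\label{thm:D}
If $A$ is a flat $E_L$-ring and $(G/H)^{K^0}$ is finite, then
\[ \Phi^KN_H^GA\simeq\bigwedge_{KgH\in K\backslash(G/H)^{K^0}}\Phi^{H\cap g^{-1}Kg}A. \]
In particular, $\Phi^KN_H^GA\simeq\bS$ whenever $K^0$ is not subconjugate to $H$.
\end{thm}

The idea of defining norms by factorization homology, and of studying them through the cardinality filtration, belongs to~\cite{BHM}. For $H=e$, Theorems~\ref{thm:A}(2) and~\ref{thm:D} prove, for our norm, the statements conjectured in~\cite[\S2]{BHM} about commutative rings and subgroups of positive dimension. We do not prove a comparison with their point-set construction, and we do not identify the residual Weyl group action on geometric fixed points. Our model is a spectrum level version of Salvatore's configuration spaces with summable labels~\cite{Sal}, which use framed modules introduced by Markl~\cite{Mar}. The local-to-global method is that of Lurie~\cite{Lur} and Ayala--Francis~\cite{AF}, and Horev~\cite{Hor} developed genuine factorization homology for finite groups. What makes the method work for a compact Lie group is that $\Phi^K$ only sees configurations that are unions of finite $K$-orbits.

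\subsection{Conventions}
Spaces are compactly generated and weak Hausdorff. Groups are compact Lie groups, subgroups are closed, and $\Pi_q=\Sigma_q\wr H$. A $G$-spectrum is an orthogonal spectrum with a continuous $G$-action. We evaluate it on all representations, so changes of universe are suppressed. An \emph{equivalence} is a map inducing isomorphisms on the genuine homotopy groups $\pi_*^K$ for all $K\le G$. Homotopy colimits are given by the Bousfield--Kan formula, and $\pp$ is the pushout product.

We write $\Phi^KX$ for the sequential spectrum $\{X(V_n)^K\}$, where $V_1\subset V_2\subset\cdots$ exhausts a complete $K$-universe and $\dim V_n^K=n$. This computes the geometric fixed points of every $X$~\cite[\S3.3]{Sch}. A \emph{$\Phi^K$-equivalence} is a map inducing a stable equivalence on $\Phi^K$. For a map between spectra filtered by h-cofibrations, it is enough to check either kind of equivalence on the layers.

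\section{Flat spectra and norms of finite index}\label{sec:flat}

In this section we collect what we need about finite smash powers. For finite groups, results of this kind appear in~\cite{HHR,BDS}. We include proofs that cover compact Lie groups.

Let $\St(U,V)$ be the space of linear isometric embeddings $U\to V$, and let $\mathbf O(U,V)$ be the Thom space of the orthogonal complement bundle over it. For a based $(O(m)\times G)$-space $Y$, put $\cG_mY=\mathbf O(\bR^m,-)\wedge_{O(m)}Y$.

\begin{defin}\label{def:flat}
A \emph{flat cofibration} of $G$-spectra is a retract of a relative cell complex built from the maps
\[ \cG_m\big((O(m)\times G)/Q\times(\partial D^n\to D^n)\big)_+,\qquad m,n\ge0,\quad Q\le O(m)\times G. \]
A $G$-spectrum $X$ is \emph{flat} if $*\to X$ is a flat cofibration. A ring $A$ of any kind is \emph{flat} if its unit $\eta\colon\bS\to A$ is a flat cofibration.
\end{defin}

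We use three facts from~\cite[Proposition~3.3.10, Corollary~3.2.21, Theorem~3.5.10]{Sch}.
\begin{enumerate}
\item[(S1)] A map of $G$-spectra is an equivalence if and only if it is a $\Phi^K$-equivalence for all $K\le G$.
\item[(S2)] Induction $G_+\wedge_H(-)$ preserves equivalences.
\item[(S3)] Smashing with a flat $G$-spectrum preserves equivalences.
\end{enumerate}
We also use Illman's theorem~\cite{Ill} that a smooth $G$-manifold and its boundary form a $G$-CW pair. It applies to manifolds with corners after straightening the corners equivariantly.

\begin{lem}\label{lem:closure}
Flat cofibrations are preserved by restriction along homomorphisms, by induction, by passage to the orbits of a normal subgroup, and by pushout products. If $i$ is a flat cofibration of $H$-spectra, then $i^{\square q}$ is a flat cofibration of $\Pi_q$-spectra.
\end{lem}
\begin{proof}
We have $\cG_mY\wedge\cG_nY'\cong\cG_{m+n}(O(m+n)_+\wedge_{O(m)\times O(n)}Y\wedge Y')$. So each operation takes generating maps to $\cG_k$ of the boundary inclusion of a compact smooth equivariant manifold with corners. This is a flat cofibration by Illman's theorem. The first sentence follows, since those operations preserve colimits in each variable.

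The flat cofibrations that satisfy the second sentence for all $q$ are closed under retracts and cobase change. They are also closed under composition and, by passage to colimits, under transfinite composition. Indeed, $(ji)^{\square q}$ is a composite of cobase changes of the maps induced from $i^{\square(q-r)}\pp j^{\square r}$ along $\Pi_{q-r}\times\Pi_r\le\Pi_q$, for $0\le r\le q$.
\end{proof}

\begin{lem}\label{lem:replacement}
Let $\cO$ be an operad in $H$-spaces such that $\cO(0)=*$ and each $\cO(n)$ is an $(H\times\Sigma_n)$-CW complex. Every $\cO$-algebra $A$ in $H$-spectra receives a natural equivalence $cA\to A$ from a flat $\cO$-algebra.
\end{lem}
\begin{proof}
Let $\bO$ be the free algebra functor. The enveloping spectra $\cO_B(n)$ of an algebra $B$ are characterized by $B\amalg\bO X\cong\bigvee_n\cO_B(n)\wedge_{\Sigma_n}X^{\wedge n}$. Thus $\cO_B(0)=B$ and $\cO_\bS(n)=\Sigma_+^\infty\cO(n)$. If $B\to B'$ is a cobase change of $\bO(i)$, then $\cO_B(n)\to\cO_{B'}(n)$ is a countable composite of cobase changes of the maps $\cO_B(n+k)\wedge_{\Sigma_k}i^{\square k}$ for $k\ge1$; see~\cite[\S12]{EM} or~\cite[Proposition~5.3.2]{WY}.

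By Lemma~\ref{lem:closure} and induction, if $B$ is built from $\bS$ by attaching free maps on flat cofibrations, then each $\cO_\bS(n)\to\cO_B(n)$ is a flat cofibration of $(H\times\Sigma_n)$-spectra. In particular $B$ is flat. The small object argument produces such an algebra $cA$ and a map $cA\to A$ with the right lifting property for flat cofibrations. This map is an $(O(m)\times H)$-weak equivalence in each level $m$, hence an equivalence.
\end{proof}

If $J\le K$ has finite index, the indexed smash product $N_J^KX=\bigwedge_{K/J}X$ is defined as in~\cite{HHR}. It is the restriction of $X^{\wedge d}$ along the homomorphism $K\to\Sigma_d\wr J$ given by coset representatives, where $d=[K:J]$.

\begin{prop}\label{prop:finite}
Let $J\le K$ have finite index. Then $N_J^K$ preserves flat spectra and equivalences between them. For flat $X$ there is a natural stable equivalence $\Phi^JX\to\Phi^KN_J^KX$.
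\end{prop}
\begin{proof}
Write $N=N_J^K$ and $\Ind=\Ind_J^K$. Flatness follows from Lemma~\ref{lem:closure}. For a $J$-representation $V$, the $K$-fixed points of $\bigwedge_{K/J}X(V)\to(NX)(\Ind V)$ give a map $X(V)^J\to(NX)(\Ind V)^K$. If the $V_n$ exhaust a complete $J$-universe, then the $\Ind V_n$ exhaust a complete $K$-universe, and $(\Ind V_n)^K\cong V_n^J$. We obtain a natural map $\Delta\colon\Phi^JX\to\Phi^KNX$.

First take $X=\cG_mY_+$ for an $(O(m)\times J)$-orbit $Y$. Then $X(V)$ and $(NX)(\Ind V)$ are Thom spaces over
\[ \St(\bR^m,V)\times_{O(m)}Y\qquad\text{and}\qquad\St(\Ind\bR^m,\Ind V)\times_{O(m)^{K/J}}Y^{K/J}. \]
Recall how to compute the fixed points of a free quotient~\cite{LM}. If $\Pi\rtimes K$ acts on a manifold $E$ and $\Pi$ acts freely, then $(E/\Pi)^K=\coprod_sE^{s(K)}/\Pi^s$. Here $s$ runs over the $\Pi$-conjugacy classes of sections $K\to\Pi\rtimes K$, and $\Pi^s$ is the centralizer of $s$ in $\Pi$. By Shapiro's lemma, in both of our cases the classes of sections correspond to conjugacy classes of homomorphisms $\alpha\colon J\to O(m)$, with centralizer $O(\alpha)^J$. Let $Y^\alpha$ be the fixed set of the graph of $\alpha$. In level $V$, the map $\Delta$ is then the wedge over $\alpha$ of maps of Thom spaces covering
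\[ \St(\alpha,V)^J\times_{O(\alpha)^J}Y^\alpha\longrightarrow\St(\Ind\alpha,\Ind V)^K\times_{O(\alpha)^J}Y^\alpha,\qquad[\varphi,y]\longmapsto[\Ind\varphi,y]. \]
The bundles have rank $\dim V^J-\dim\alpha^J$, and the bundle map is a fiberwise isomorphism. Both spaces of equivariant embeddings are products of Stiefel manifolds on which $O(\alpha)^J$ acts freely, and their connectivity tends to infinity with $V$. Hence $\Delta$ is a stable equivalence on each wedge summand. The same holds for suspensions of $X$, because both sides commute with suspension.

Next let $X'$ be obtained from $X$ by attaching one cell $i$. By~\cite[\S A.3.4]{HHR}, the map $NX\to NX'$ is a composite of cobase changes of the h-cofibrations
\[ \bigvee_{S\subset K/J,\ |S|=r}i^{\square S}\wedge X^{\wedge(K/J\smallsetminus S)},\qquad1\le r\le[K:J]. \]
For $r<[K:J]$, the group $K$ preserves no wedge summand, so these stages do not change $\Phi^K$. The last stage has cofiber $N(X'/X)$. Therefore $\Phi^KNX\to\Phi^KNX'\to\Phi^KN(X'/X)$ is a cofiber sequence. Cell induction and passage to retracts show that $\Delta$ is a stable equivalence for all flat $X$.

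Finally, let $f$ be an equivalence of flat $J$-spectra. We show that $Nf$ is an equivalence by induction on the dimension and the number of components of $K$. We have just seen that it is a $\Phi^K$-equivalence. Its restriction to a proper subgroup $K'$ is a smash product, over the $K'$-orbits of $K/J$, of finite index norms of restrictions of conjugates of $f$. This is an equivalence by induction and (S3). Now apply (S1).
\end{proof}

\section{The norm via configuration spaces}\label{sec:norm}

In this section we construct the norm and prove Theorem~\ref{thm:A}. Homotopy invariance and the two point-set identifications all come from one filtration, which we describe first.

\subsection{Modules and the cardinality filtration}
Let $\cO$ be an operad in $H$-spaces with $\cO(0)=\cO(1)=*$ and with every $\cO(k)$ compact Hausdorff. It determines a topological category with objects $q\ge0$. A morphism $n\to q$ is a triple $(\varphi,f,h)$ consisting of a function $\varphi\colon\{1,\dots,n\}\to\{1,\dots,q\}$, operations $f_j\in\cO(\varphi^{-1}j)$, and elements $h_1,\dots,h_n\in H$. Composition is defined so that an $\cO$-algebra $A$ in $H$-spectra gives a functor $q\mapsto A^{\wedge q}$, in which we first act by the $h_i$ and then multiply using the $f_j$. The automorphism group of $q$ is $\Pi_q$. Let $\Sur(n,q)$ be the space of morphisms with $\varphi$ surjective.

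A \emph{module} $C$ is a continuous contravariant functor from this category to spaces. We put
\[ \bC X=\bigvee_{q\ge0}C(q)_+\wedge_{\Pi_q}X^{\wedge q},\qquad C\otimes_\cO A=\int^qC(q)_+\wedge A^{\wedge q}=\operatorname{coeq}(\bC\bO A\rightrightarrows\bC A). \]
In particular $C\otimes_\cO\bO X\cong\bC X$. If a group $K$ acts on $C$, then it acts on $C\otimes_\cO A$, and everything in this subsection is $K$-equivariant.

\begin{defin}
A module $C$ is \emph{regular} if $C(0)=*$, each $C(q)$ is locally compact Hausdorff, the actions $C(n)\times\Sur(q,n)\to C(q)$ are proper, and there are invariant open subsets $C^\circ(q)\subset C(q)$ for which the maps
\begin{equation}\label{eq:normal}
\coprod_{n\le q}C^\circ(n)\times_{\Pi_n}\Sur(q,n)\longrightarrow C(q)
\end{equation}
are bijections. We write $\partial C(q)=C(q)\smallsetminus C^\circ(q)$.
\end{defin}

For configuration spaces with labels in a space, the following filtration appears in~\cite[\S4]{Sal}.

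\begin{lem}\label{lem:filtration}
If $C$ is regular, then $C\otimes_\cO A$ is naturally the colimit of a sequence $\bS=F_0\to F_1\to\cdots$ in which $F_{q-1}\to F_q$ is a cobase change of
\[ \big((\partial C(q)\to C(q))_+\pp\eta^{\square q}\big)/\Pi_q. \]
\end{lem}
\begin{proof}
Let $F_q$ be the coend over the full subcategory on $0,\dots,q$. A map out of $F_q$ is a family of maps $w_n$ out of $C(n)_+\wedge A^{\wedge n}$, for $n\le q$, such that $w(cu,a)=w(c,ua)$ for every morphism $u$. Every morphism is a surjection followed by an injection. So, given $w_0,\dots,w_{q-1}$, it is enough to impose this relation for automorphisms of $q$, for injections $m\to q$ with $m<q$, and for surjections $q\to n$ with $n<q$.

The automorphisms say that $w_q$ is $\Pi_q$-invariant. The injections prescribe $w_q$ on $C(q)_+\wedge Q$, where $Q=\colim_{S\subsetneq\{1,\dots,q\}}A^{\wedge S}$ is the source of $\eta^{\square q}$. The surjections prescribe $w_q$ on $\partial C(q)_+\wedge A^{\wedge q}$, through the map to $F_{q-1}$ given by $(cs,a)\mapsto[c,sa]$. This map is well defined because the relations of $F_{q-1}$ reduce $(c,s)$ to its normal form~\eqref{eq:normal}. It is continuous because $\coprod_{n<q}C(n)\times\Sur(q,n)\to\partial C(q)$ is a proper surjection, hence a quotient map. The two prescriptions agree on $\partial C(q)_+\wedge Q$ by the relations of $F_{q-1}$ for the composites $m\to q\to n$. This is the universal property of the stated pushout.
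\end{proof}

\begin{lem}\label{lem:compare}
Let $\cO\to\cO'$ be a map of operads as above, and let $C\to C'$ be a compatible map of regular modules whose spaces are all compact. If each $C^\circ(q)$ maps bijectively to $C'^\circ(q)$, then $C\otimes_\cO A\to C'\otimes_{\cO'}A$ is an isomorphism for every $\cO'$-algebra $A$.
\end{lem}
\begin{proof}
The map $C(q)\cup_{\partial C(q)}\partial C'(q)\to C'(q)$ is a continuous bijection from a compact space to a Hausdorff space. So the boundary inclusion of $C'(q)$ is a cobase change of that of $C(q)$. This remains true after taking the pushout product with $\eta^{\square q}$ and passing to orbits. By Lemma~\ref{lem:filtration} and induction, $F_q\cong F_q'$ for all $q$.
\end{proof}

\subsection{The construction}
We recall the properties of the Fulton--MacPherson spaces from~\cite{AS,Mar,Sal,Sin}. For a vector space $W$ and $k\ge2$, the space $\cF_W(k)$ is a compact manifold with corners. Its interior is the space of $k$ distinct ordered points in $W$ modulo translation and positive scaling. With $\cF_W(0)=\cF_W(1)=*$ these spaces form an operad, which is natural for linear injections. For a smooth manifold $M$ without boundary, there are manifolds with corners $\FM_q(M)$ with the following properties.
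\begin{enumerate}
\item[(F1)] The interior of $\FM_q(M)$ is the ordered configuration space, and its inclusion in $M^q$ extends to a proper map $\FM_q(M)\to M^q$. The construction is natural for smooth embeddings, also in smooth families. For $U\subset M$ open, $\FM_q(U)$ is the preimage of $U^q$.
\item[(F2)] The fiber over $(x_1,\dots,x_q)$ is $\prod_{x}\cF_{T_xM}(\{i:x_i=x\})$.
\item[(F3)] Inserting an element of $\cF_{T_{x_i}M}(k)$ at the $i$th point, which deletes that point when $k=0$, is continuous and associative.
\item[(F4)] Scaling by $t\in(0,1]$ on $\FM_q(W)$ extends to $t=0$. This gives a deformation retraction onto the fiber $\cF_W(q)$ over the origin, and it carries the boundary into itself.
\end{enumerate}

\begin{defin}\label{def:framed}
Fix an $H$-representation $L$. A \emph{framed $K$-manifold} is a smooth $K$-manifold $M$ together with
\begin{enumerate}
\item a $K$-equivariant principal $H$-bundle $P\to M$ such that $K$ acts freely on $P$, and
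\item a $K$-equivariant isomorphism $P\times_HL\cong TM$, written $\theta_p\colon L\to T_xM$ for $p\in P_x$.
\end{enumerate}
Put $C_M(q)=\FM_q(M)\times_{M^q}P^q$. A morphism $(\varphi,f,h)$ acts on $(c,p_1,\dots,p_q)$ by inserting $\theta_{p_j}(f_j)$ at the $j$th point and giving the $i$th new point the frame $p_{\varphi(i)}h_i$. This makes $C_M$ a module over $\cF_L$. For an $E_L$-ring $A$, define
\[ N_MA=C_M\otimes_{\cF_L}A. \]
\end{defin}

Definition~\ref{def:intro} is the case $M=G/H$ and $P=G$, where $\theta_g$ is the derivative of translation by $g$. By (F1) and (F2), the module $C_M$ is regular, and $C_M^\circ(q)$ is the interior of $C_M(q)$. The group $\Pi_q$ acts freely on this interior.

Invariant open subsets of $M$ are again framed. Since $\bC_{U\amalg U'}X\cong\bC_UX\wedge\bC_{U'}X$ and smash products commute with reflexive coequalizers, we have
\begin{equation}\label{eq:disjoint}
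N_{U\amalg U'}A\cong N_UA\wedge N_{U'}A,\qquad N_\emptyset A=\bS.
\end{equation}
For a finite subset $Z\subset M$, the configurations lying over $Z^q$ form a regular module $C_Z$. By (F2), a choice of an ordering and of frames for $Z$ identifies $C_Z$ with the module represented by the object $|Z|$. The Yoneda lemma gives
\begin{equation}\label{eq:finite}
N_ZA:=C_Z\otimes_{\cF_L}A\cong\bigwedge_{z\in Z}A_z,\qquad A_z=(P_z)_+\wedge_HA.
\end{equation}
A point $p\in P_z$ defines a homomorphism $\alpha_p\colon K_z\to H$ by $kp=p\,\alpha_p(k)$, and $A_z\cong\alpha_p^*A$. Because $K$ acts freely on $P$, \emph{the homomorphism $\alpha_p$ is injective}.

\subsection{Homotopy invariance}
Call $A$ \emph{well-pointed} if each $\eta^{\square q}$ is an h-cofibration of $\Pi_q$-spectra. Flat $E_L$-rings are well-pointed. So is every free $E_L$-ring $\bF X$, since its unit is the inclusion of a wedge summand. For well-pointed $A$, the filtration of $N_MA$ consists of h-cofibrations, with layers
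\begin{equation}\label{eq:layers}
F_q/F_{q-1}\cong\big(C_M(q)/\partial C_M(q)\big)\wedge_{\Pi_q}(A/\bS)^{\wedge q}.
\end{equation}

\begin{lem}\label{lem:powers}
Let $M$ be a framed $K$-manifold. Let $Y$ be a based $(K\times\Pi_q)$-CW complex whose isotropy groups away from the base point all occur in $C_M^\circ(q)$. Then $X\mapsto Y\wedge_{\Pi_q}X^{\wedge q}$ preserves flat spectra and equivalences between them.
\end{lem}
\begin{proof}
Flatness follows from Lemma~\ref{lem:closure}. For equivalences, cell induction reduces us to the case in which $Y$ is the orbit of a point of $C_M^\circ(q)$, with a disjoint base point. Let $Z\subset M$ be the underlying set of this point, and let $K_Z$ be its setwise stabilizer. Then
\[ Y\wedge_{\Pi_q}X^{\wedge q}\cong K_+\wedge_{K_Z}\bigwedge_{z\in Z}X_z\cong K_+\wedge_{K_Z}\bigwedge_{[z]\in K_Z\backslash Z}N_{K_Z\cap K_z}^{K_Z}X_z. \]
Each functor $X\mapsto X_z$ is restriction along an injective homomorphism, so it preserves equivalences and flat spectra. Now use Proposition~\ref{prop:finite}, (S3), and (S2).
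\end{proof}

\begin{thm}\label{thm:invariance}
Let $M$ be a framed $K$-manifold. The functor $N_M$ takes flat $E_L$-rings to flat $K$-spectra, and it takes equivalences between flat $E_L$-rings to equivalences.
\end{thm}
\begin{proof}
The pair $(C_M(q),\partial C_M(q))$ is a $(K\times\Pi_q)$-CW pair whose open cells lie in $C_M^\circ(q)$. Flatness follows from Lemmas~\ref{lem:closure} and~\ref{lem:filtration}. An equivalence $A\to A'$ of flat rings induces an equivalence $A/\bS\to A'/\bS$ of flat spectra. By Lemma~\ref{lem:powers}, it induces an equivalence on each layer~\eqref{eq:layers}.
\end{proof}

Together with Lemma~\ref{lem:replacement}, this proves Theorem~\ref{thm:A}(1).

\subsection{Commutative rings and Real topological Hochschild homology}

\begin{thm}\label{thm:comm}
On commutative ring $H$-spectra, $N_H^G$ is naturally isomorphic to the left adjoint of $\iota_H^*$. The adjunction induces an adjunction of homotopy categories whose left adjoint has the derived norm as its underlying $G$-spectrum.

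It is a Quillen adjunction for any model structures on commutative rings that are transferred from stable model structures on spectra for which induction preserves cofibrations, such as the positive $\bS$-model structures of~\cite{BDS}.
\end{thm}
\begin{proof}
Let $\Com$ be the terminal operad, with free functor $\bP$. The spaces $C'(q)=G^q$ form a module over $\Com$ by $(g_j)\cdot(\varphi,h)=(g_{\varphi(i)}h_i)$. It is regular, and $C'^\circ(q)$ consists of the tuples with distinct images in $G/H$. The projection $C_{G/H}(q)\to G^q$ is a map of modules that satisfies the hypothesis of Lemma~\ref{lem:compare}. Since $\bC'X=\bP(G_+\wedge_HX)$, we obtain
\[ N_H^GR\cong\operatorname{coeq}\big(\bP(G_+\wedge_H\bP R)\rightrightarrows\bP(G_+\wedge_HR)\big). \]
This is a reflexive coequalizer of commutative ring $G$-spectra. A ring map from it to $R'$ is a map of $H$-spectra $R\to\iota_H^*R'$ that commutes with the actions of $\bP$. This proves the first claim.

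Let $c$ be the flat replacement of Lemma~\ref{lem:replacement} for $\Com$. Then $cR$ is also a flat $E_L$-ring. By Theorem~\ref{thm:invariance}, the functor $N_H^Gc$ preserves equivalences and computes the derived norm. The functor $\iota_H^*$ preserves all equivalences. The maps
\[ R\xleftarrow{\ \simeq\ }cR\longrightarrow\iota_H^*N_H^GcR,\qquad N_H^Gc\,\iota_H^*R'\longrightarrow N_H^G\iota_H^*R'\longrightarrow R' \]
are a unit and a counit on homotopy categories. Indeed, in checking the triangle identities we may assume that $R$ is flat, and then they follow from the strict identities by naturality.

For the last claim, induction is left Quillen by (S2). So $\iota_H^*$ preserves fibrations and acyclic fibrations of spectra, and hence of commutative rings.
\end{proof}

When $H$ has finite index, $G/H$ is a finite set and~\eqref{eq:finite} identifies $N_H^G$ with the indexed smash product. It remains to treat $D_2=\langle\tau\rangle\le O(2)$, where $L=\sigma$. The operad $\pi_0\cF_\sigma$ is the associative operad $\Ass$, on which $\tau$ acts by reversing linear orders. Its algebras in $D_2$-spectra are the ring spectra with anti-involution $a\mapsto\bar a$. As in~\cite{AKGH,DMPR}, we let $\THR(A)$ be the realization $|B_\bullet^{\mathrm{di}}A|$ of the dihedral bar construction.

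\begin{prop}\label{prop:thr}
For every ring spectrum with anti-involution $A$, there is a natural isomorphism of $O(2)$-spectra $N_{D_2}^{O(2)}A\cong|B_\bullet^{\mathrm{di}}A|$.
\end{prop}
\begin{proof}
Identify $O(2)/D_2$ with $\bT$, so that $\tau$ acts by inversion. Put $\Cyc(0)=*$. For $q\ge1$, a point of $\Cyc(q)$ consists of a cyclic order on $\{1,\dots,q\}$, points $x_i\in\bT$, and numbers $t_i\ge0$ with sum $1$, such that the successor of $x_i$ is $e^{2\pi\sqrt{-1}\,t_i}x_i$. Thus $\Cyc(q)\cong\Sigma_q\times_{\bZ/q}(\bT\times\Delta^{q-1})$.

The spaces $C'(q)=\Cyc(q)\times_{\bT^q}O(2)^q$ form a module over $\Ass$. A linear order is inserted with arcs of length zero, in the direction specified by the frame, and deleting a point adds the two adjacent arcs. This module is regular, with $C'^\circ(q)$ the locus where all $t_i>0$. The cyclic order and the arc lengths extend continuously from the configuration space to $\FM_q(\bT)$, and they define a map of modules $C_{O(2)/D_2}\to C'$. By Lemma~\ref{lem:compare}, $N_{D_2}^{O(2)}A\cong C'\otimes_{\Ass}A$.

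Define $|B_\bullet^{\mathrm{di}}A|\to C'\otimes_{\Ass}A$ by sending $(t_0,\dots,t_n;a_0,\dots,a_n)$ to the configuration with $x_0=1$, arcs $t_i$, labels $a_i$, and frames in $\bT$. The element $\tau$ takes this configuration to the image of $(t_n,\dots,t_0;\bar a_0,\bar a_n,\dots,\bar a_1)$, so the map commutes with $\tau$.

To see that the map is a $\bT$-equivariant isomorphism we may forget the involution. Both sides preserve reflexive coequalizers of associative rings, so we may also assume that $A$ is the free associative ring on $X$. The cyclic bar construction is then $\bS\vee\bigvee_{q\ge1}\Lambda[q-1]_+\wedge_{\bZ/q}X^{\wedge q}$, where $\Lambda[q-1]$ is the representable cyclic set. The target is $\bS\vee\bigvee_{q\ge1}(\bT\times\Delta^{q-1})_+\wedge_{\bZ/q}X^{\wedge q}$. Our map is induced by the homeomorphisms $|\Lambda[q-1]|\cong\bT\times\Delta^{q-1}$ that define the circle action on a cyclic realization~\cite[\S7.1]{Lod}.
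\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{The double coset formula for a closed subgroup}\label{sec:dcf}

In this section we prove Theorem~\ref{thm:B}. We show that $\Phi^KN_MA$ is determined by neighborhoods of the finite $K$-orbits, and we compute the norm on such neighborhoods. Applying this to every subgroup of $K$ then determines the $K$-spectrum.

\begin{defin}
A \emph{$K$-Weiss cover} of a $K$-manifold $M$ is a poset $\cU$ of invariant open subsets with the following property. For every finite $K$-invariant subset $S\subset M$, including the empty set, the poset $\{U\in\cU:S\subset U\}$ has weakly contractible nerve.
\end{defin}

The condition holds whenever these posets are nonempty and cofiltered. The preimage of a $K$-Weiss cover under an equivariant surjection is again a $K$-Weiss cover.

A \emph{$K$-tube} about an orbit $Kx$ is an invariant open set that is equivariantly diffeomorphic to $K\times_{K_x}W$, for a representation $W$ of $K_x$, with $Kx$ as the zero section. Let $\cT_K(M)$ be the poset of finite disjoint unions of $K$-tubes. Let $\cT_K^\fin(M)$ be the subposet of unions of tubes about finite orbits. By the slice theorem, any finite union of orbits has arbitrarily small neighborhoods consisting of one tube about each orbit. Hence $\cT_K^\fin(M)$ is a $K$-Weiss cover, and $\cT_K(M)$ is a $\Gamma$-Weiss cover for every $\Gamma\le K$.

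\begin{prop}\label{prop:descent}
Let $\cU$ be a $K$-Weiss cover of a framed $K$-manifold $M$, and let $A$ and $A'$ be well-pointed. Then the following maps are $\Phi^K$-equivalences:
\[ \hocolim_{U\in\cU}N_UA\to N_MA,\qquad\hocolim_{U\in\cU}\,(N_UA\wedge N_UA')\to N_MA\wedge N_MA'. \]
\end{prop}
\begin{proof}
Let $Y$ be the mapping cone of
\[ \hocolim_{U\in\cU}C_U(q)/\partial C_U(q)\longrightarrow C_M(q)/\partial C_M(q). \]
It has the homotopy type of a $(K\times\Pi_q)$-CW complex. By~\eqref{eq:layers}, for the first map it suffices to show that $\Phi^K(Y\wedge_{\Pi_q}(A/\bS)^{\wedge q})$ is trivial.

We use Lurie's Seifert--van Kampen theorem~\cite[Theorem~A.3.1]{Lur}. It says that a space is weakly equivalent to the homotopy colimit of a diagram of open subsets if, for each point, the subcategory of indices whose subset contains that point is weakly contractible. Suppose that $\Gamma\le K\times\Pi_q$ surjects onto $K$. A point of $C_M(q)^\Gamma$ has a $K$-invariant underlying set $S\subset M$, and it lies in the open subset $C_U(q)^\Gamma$ exactly when $S\subset U$. So the theorem applies to $C_M(q)^\Gamma$ and to $\partial C_M(q)^\Gamma$. Fixed points commute with the homotopy colimits and cofibers in question, so $Y^\Gamma$ is weakly contractible.

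Let $E\cP$ be the universal space for the proper subgroups of $K$, with trivial $\Pi_q$-action. We have shown that $E\cP_+\wedge Y\to Y$ is a weak equivalence on all fixed points, so it is an equivariant homotopy equivalence. Thus $Y\wedge_{\Pi_q}(A/\bS)^{\wedge q}$ is homotopy equivalent to its smash product with $E\cP_+$, on which $\Phi^K$ vanishes.

For the second map we use the product filtration. The same argument applies to $C_U(p)\times C_U(q)$ and its boundary, with $\Pi_p\times\Pi_q$ in place of $\Pi_q$.
\end{proof}

\begin{lem}\label{lem:disc}
Let $U$ be a framed $K$-manifold that is equivariantly diffeomorphic to a vector bundle over a finite $K$-set, with zero section $Z$. For well-pointed $A$, the map $N_ZA\to N_UA$ is an equivalence of $K$-spectra.
\end{lem}
\begin{proof}
Radial parallel transport for an invariant connection identifies $P$ equivariantly with the pullback of $P|_Z$. So $C_U(q)\cong\FM_q(U)\times_{Z^q}(P|_Z)^q$. By (F4), scaling is a $(K\times\Pi_q)$-equivariant deformation retraction of the pair $(C_U(q),\partial C_U(q))$ onto $(C_Z(q),\partial C_Z(q))$. Hence the inclusion of modules $C_Z\to C_U$ induces a homotopy equivalence on each layer~\eqref{eq:layers}.
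\end{proof}

\begin{construction}\label{con:orbit}
Let $M$ be a framed $K$-manifold, let $p\in P_x$, and put $J=K_x$ and $T=T_{eJ}(K/J)$. The derivative of the orbit embedding $K/J\to M$, followed by $\theta_p^{-1}$, is a $J$-equivariant injection $T\to\alpha_p^*L$. It makes $\alpha_p^*A$ an $E_T$-ring in $J$-spectra, which we denote by $c_pA$. For $M=G/H$ and $p=g$, we have $J=K\cap gHg^{-1}$ and $\alpha_g(k)=g^{-1}kg$. This is the ring $c_gA$ of Theorem~\ref{thm:B}.

The orbit embedding is covered by the map $K\to P$ given by $k\mapsto kp$, and this is compatible with insertions. For every invariant open set $U\supset Kx$, we therefore get a map of $K$-spectra $N_J^Kc_pA\to N_UA$.
\end{construction}

\begin{prop}\label{prop:tube}
If $U$ is a $K$-tube about $Kx$ and $A$ is flat, then $N_J^Kc_pA\to N_UA$ is an equivalence.
\end{prop}
\begin{proof}
By (S1), it suffices to show that the map is a $\Phi^\Gamma$-equivalence for each $\Gamma\le K$. Let $r\colon U\to K/J$ be the bundle projection. Apply Proposition~\ref{prop:descent} to the $\Gamma$-Weiss cover $\cT_\Gamma^\fin(K/J)$ and to its preimage under $r$. This reduces us to the maps $N_Oc_pA\to N_{r^{-1}O}A$ for $O\in\cT_\Gamma^\fin(K/J)$.

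Such an $O$ is a $\Gamma$-vector bundle over a finite set $Z$. The $\Gamma$-vector bundle $r^{-1}O\to O$ is isomorphic to the pullback of its restriction to $Z$. So $r^{-1}O$ is also a $\Gamma$-vector bundle over $Z$. By Lemma~\ref{lem:disc} and~\eqref{eq:finite}, the spectra $N_Oc_pA$ and $N_{r^{-1}O}A$ receive compatible equivalences from $\bigwedge_{z\in Z}A_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The poset $\cT_K(G/H)$ is a $\Gamma$-Weiss cover for every $\Gamma\le K$. So the first equivalence follows from Proposition~\ref{prop:descent} and (S1). The second follows from~\eqref{eq:disjoint} and Proposition~\ref{prop:tube}, since all of the smash factors are flat.

Finally, let $U\subset U'\cong K\times_JW$ be tubes whose central orbits both have type $K/J$. The central orbit of $U$ contains a point $w\in W$. Its stabilizer is a subgroup of $J$ that is conjugate to $J$ in $K$, so it equals $J$. Translation by $w$ now exhibits $U'$ as a tube about $Kw$ as well. By Proposition~\ref{prop:tube} and the two-out-of-three property, $N_UA\to N_{U'}A$ is an equivalence.
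\end{proof}

\begin{cor}\label{cor:interval}
Suppose that $K\backslash G/H$ is a closed interval. Let $g_-$ and $g_+$ represent its endpoints, let $g_0$ represent an interior point, and put $K_\epsilon=K\cap g_\epsilon Hg_\epsilon^{-1}$. For flat $A$, the $K$-spectrum $N_{K_0}^Kc_{g_0}A$ is an $E_1$-ring, the norms at the endpoints are right and left modules over it, and
\[ \iota_K^*N_H^GA\simeq N_{K_-}^Kc_{g_-}A\ \wedge^{\bL}_{N_{K_0}^Kc_{g_0}A}\ N_{K_+}^Kc_{g_+}A. \]
\end{cor}
\begin{proof}
Identify the orbit space with $[0,1]$. By the structure theorem for actions of cohomogeneity one~\cite[\S IV.8]{Bre}, the $K$-tubes are the preimages of the proper, connected, relatively open subsets $I\subset[0,1]$. Write $\mathcal E(I)$ for the value of $N_{(-)}A$ on the preimage of $I$. By~\eqref{eq:disjoint} and flatness, $\mathcal E$ is a prefactorization algebra on these intervals, with values in the symmetric monoidal $\infty$-category of genuine $K$-spectra. By Theorem~\ref{thm:B}, it inverts every inclusion of intervals that contain the same endpoints of $[0,1]$.

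For any such $\mathcal E$ in a presentably symmetric monoidal $\infty$-category, $\mathcal E(0,1)$ is an $E_1$-algebra with right module $\mathcal E[0,1)$ and left module $\mathcal E(0,1]$. Moreover, the colimit over finite disjoint unions of intervals is their relative tensor product~\cite[Propositions~2.22 and~2.34]{AFT}; see also~\cite{Mat}. Theorem~\ref{thm:B} identifies this colimit and the three terms.
\end{proof}

\section{Products and iterated norms}\label{sec:iterated}

In this section we prove Theorem~\ref{thm:C}. In each part we write down a natural map, and we check that it is an equivalence near the finite orbits of each subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
The operad acts diagonally on the flat ring $A\wedge A'$. The diagonals of the spaces $C_U(q)$ give a map $N_U(A\wedge A')\to N_UA\wedge N_UA'$ that is natural in $U$. By (S1) and Proposition~\ref{prop:descent}, it suffices to show that this is an equivalence of $\Gamma$-spectra for $\Gamma\le G$ and $U\in\cT_\Gamma^\fin(G/H)$. By Lemma~\ref{lem:disc} and (S3), we may replace $U$ by its finite zero section. There the map is an isomorphism by~\eqref{eq:finite}.
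\end{proof}

For the second part, we first show that the norm is computed by a monadic bar construction.

\begin{lem}\label{lem:bar}
For a framed $K$-manifold $M$ and a flat $E_L$-ring $A$, the augmentation $|\bC_M\bF^\bullet A|\to N_MA$ is an equivalence.
\end{lem}
\begin{proof}
Let $A'=|\bF^{\bullet+1}A|$. The augmentation $A'\to A$ is a map of $E_L$-rings and a homotopy equivalence of $H$-spectra. Each $\bF^{n+1}A$ is flat by Lemma~\ref{lem:closure}, and it splits as a wedge indexed by trees with $n+1$ levels of vertices. Since $\cF_L(1)=*$, its degenerate part is a wedge summand. This summand is indexed by the trees in which some level above the root has only unary vertices. The skeletal filtration therefore shows that $\bS\to\bF A\to A'$ is a flat cofibration. Smash products and colimits commute with realization, so $N_MA'\cong|\bC_M\bF^\bullet A|$. Now apply Theorem~\ref{thm:invariance}.
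\end{proof}

Fix $H\le K\le G$ and an invariant inner product on the Lie algebra $\mathfrak g$. Put $V=\mathfrak k^\perp$ and $T=\mathfrak k\cap\mathfrak h^\perp$, so that $L=\mathfrak h^\perp=T\oplus V$. Let $\omega_v\colon\mathfrak g\to\mathfrak g$ be the derivative of $\exp$ at $v$, translated back to the identity from the left. Choose an open ball $D\subset V$ about $0$ so small that $v\mapsto\exp(v)K$ is an open embedding $D\to G/K$, and $\langle\omega_vu,u\rangle>0$ for all $v\in D$ and $0\ne u\in V$.

\begin{construction}\label{con:discs}
A \emph{little disc} is a pair $\delta=(w,\lambda)\in D\times(0,1]$ such that $\delta(v)=w+\lambda v$ maps $D$ into $D$. Tuples of little discs with disjoint images form an operad $\cD$ in $K$-spaces, with monad $\bD$.

For an open set $U\subset G/K$, let $E_U(q)$ be the space of tuples $(g_i,\delta_i)\in(G\times\cD(1))^q$ for which the sets $g_i\exp(\delta_iD)K/K$ are disjoint and contained in $U$. The group $K$ acts on each entry by $(g,\delta)k=(gk,k^{-1}\delta k)$. Little discs act by precomposition with $\delta$, keeping $g$ fixed. Thus $\bE_UX=\bigvee_qE_U(q)_+\wedge_{\Sigma_q\wr K}X^{\wedge q}$ has a right action of $\bD$. For a $\cD$-algebra $B$ in $K$-spectra, define
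\[ \cN_UB=\hocolim_{\Delta^{\mathrm{op}}}\bE_U\bD^\bullet B,\qquad\cN_K^GB=\cN_{G/K}B. \]
\end{construction}

\begin{lem}\label{lem:centers}
If $U$ is invariant under $\Gamma\le G$, then the map $E_U(q)\to C_U^\circ(q)\subset C_U(q)$ given by $(g_i,\delta_i)\mapsto(g_i\exp w_i)$ is a $(\Gamma\times\Sigma_q\wr K)$-homotopy equivalence.
\end{lem}
\begin{proof}
The coordinates $(g_i\exp w_i,w_i,\lambda_i)$ identify $E_U(q)$ with a subspace of $C_U^\circ(q)\times D^q\times(0,1]^q$ that is closed under decreasing the $\lambda_i$. An invariant partition of unity gives a continuous invariant function $\varepsilon>0$ on $C_U^\circ(q)\times D^q$ such that $\lambda_1=\dots=\lambda_q=\varepsilon$ defines a section. Moving each $\lambda_i$ linearly to $\min(\lambda_i,\varepsilon)$ and then to $\varepsilon$ retracts $E_U(q)$ onto this section. Finally, $D^q$ is equivariantly contractible, and a manifold with corners is equivariantly homotopy equivalent to its interior.
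\end{proof}

In the same way, $\cD(q)$ is equivariantly homotopy equivalent to the configuration space of $D$. So Lemma~\ref{lem:powers}, applied to $G/K$ and to $D$ with $P=D\times K$, shows that $\cN_K^G$ preserves equivalences between $\cD$-algebras whose underlying spectra are flat.

\begin{construction}\label{con:B}
Let $Y=D\times K/H$ with the diagonal $K$-action. We frame it by $P=D\times K$ and $\theta_{(v,k)}(t+u)=(\Ad_ku,k_*t)$ for $t\in T$ and $u\in V$. Little discs do not preserve this framing, so we enlarge the space of frames. Put
\begin{align*}
\cA&=\{a\in\operatorname{End}(L):a|_T=1\text{ and }\langle au,u\rangle>0\text{ for }0\ne u\in V\},\\
\cA_0&=\{1_T\oplus\mu1_V:\mu>0\}.
\end{align*}
These are convex subsets of $GL(L)$ that contain $1$ and are invariant under conjugation by $H$.

In Definition~\ref{def:framed}, replace $P$ by $P\times\cA_0$ for copies of $Y$, and by $P\times\cA$ for open subsets of $G/H$. Here $(p,a)h=(ph,h^{-1}ah)$ and $\theta_{(p,a)}=\theta_p\circ a$. This gives modules $\widetilde C_M$, and we put $\widetilde N_MA=|\widetilde\bC_M\bF^\bullet A|$. The inclusion $C_M\to\widetilde C_M$ at $a=1$ is a map of modules and an equivariant homotopy equivalence in each arity. The degenerate parts of these bar constructions are wedge summands, so their realizations preserve degreewise equivalences. By Lemma~\ref{lem:bar}, there is a natural zigzag of equivalences
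\begin{equation}\label{eq:tilde}
\widetilde N_MA\simeq N_MA.
\end{equation}

A little disc $\delta=(w,\lambda)$ acts on $D\times K\times\cA_0$ by $(v,k,\mu)\mapsto(\delta v,k,\lambda\mu)$. This agrees with the action of the derivative of $\delta\times1\colon Y\to Y$ on frames. Since $(\widetilde N_YA)^{\wedge q}\cong\widetilde N_{\amalg_qY}A$, the $K$-spectrum
\[ B=\widetilde N_YA \]
is a $\cD$-algebra. The manifold $Y$ is a $K$-tube about $0\times K/H$, so $B\simeq N_H^KA$ by~\eqref{eq:tilde} and Proposition~\ref{prop:tube}.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Let $\pi\colon G/H\to G/K$ be the projection. A pair $(g,\delta)$ defines a map of principal $H$-bundles
\[ \psi\colon D\times K\longrightarrow G,\qquad\psi(v,k)=g\exp(\delta v)k, \]
which covers a diffeomorphism from $Y$ to $\pi^{-1}(g\exp(\delta D)K/K)$. The derivative carries the frame $\theta_{(v,k)}\circ(1\oplus\mu)$ to $\theta_{\psi(v,k)}\circ a$, where
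\[ a|_T=1,\qquad a(u)=\lambda\mu\operatorname{pr}_L\big(\Ad_k^{-1}\omega_{\delta v}\Ad_ku\big)\quad\text{for }u\in V. \]
By the choice of $D$, we have $a\in\cA$. So $\psi$ induces a map of enlarged modules. We also have
\[ \psi_{(g,\delta)k'}(v,k)=\psi_{(g,\delta)}(k'v,k'k),\qquad\psi_{(g,\delta\delta')}=\psi_{(g,\delta)}\circ(\delta'\times1). \]
We therefore obtain a map $\bE_UB\to\widetilde N_{\pi^{-1}U}A$ that coequalizes the two maps from $\bE_U\bD B$. It induces
\[ \Psi_U\colon\cN_UB\longrightarrow\widetilde N_{\pi^{-1}U}A, \]
naturally for inclusions of open sets and for the action of $G$. By (S1), it remains to show that $\Psi_{G/K}$ is a $\Phi^\Gamma$-equivalence for each $\Gamma\le G$.

Consider the points $e=(g_i,(0,\lambda_i))\in E_{G/K}(q)$, for $q\ge0$, whose $(\Sigma_q\wr K)$-orbit is fixed by $\Gamma$. Let $\cU$ be the poset of their images in $G/K$. Every finite $\Gamma$-invariant set has arbitrarily small neighborhoods in $\cU$, so $\cU$ is a $\Gamma$-Weiss cover.

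By Lemma~\ref{lem:centers}, $\bE_UX$ is naturally equivalent to $\bC_UX$, which is the value of $N_U$ on a free $E_V$-ring. Proposition~\ref{prop:descent}, applied in each simplicial degree, shows that $\hocolim_\cU\cN_UB\to\cN_{G/K}B$ is a $\Phi^\Gamma$-equivalence. The corresponding statement for the target follows from~\eqref{eq:tilde} and Proposition~\ref{prop:descent} for $\pi^{-1}\cU$. So it suffices to show that $\Psi_U$ is an equivalence when $U$ is the image of a point $e$ as above.

The point $e$ determines a homomorphism $\Gamma\to\Sigma_q\wr K$, and hence $\Gamma$-actions on $q$-fold smash powers. Composition with $e$ is a map of right $\bD$-modules $(\bD X)^{\wedge q}\to\bE_UX$. It is a $\Gamma$-homotopy equivalence by Lemma~\ref{lem:centers}, because on centers it is induced by the diffeomorphism $\amalg_qD\cong U$ and an isomorphism of principal bundles over it. Hence
\[ B^{\wedge q}\xleftarrow{\ \simeq\ }\hocolim_{\Delta^{\mathrm{op}}}(\bD^{\bullet+1}B)^{\wedge q}\xrightarrow{\ \simeq\ }\cN_UB, \]
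where the left map is an equivalence by the extra degeneracy.

Under these equivalences, $\Psi_U$ becomes the map $B^{\wedge q}\cong\widetilde N_{\amalg_qY}A\to\widetilde N_{\pi^{-1}U}A$ induced by $e$. The map of modules $\widetilde C_{\amalg_qY}(n)\to\widetilde C_{\pi^{-1}U}(n)$ covers an equivariant homeomorphism $C_{\amalg_qY}(n)\cong C_{\pi^{-1}U}(n)$. The projections that forget $\cA_0$ and $\cA$ are equivariant homotopy equivalences. So our map is a homotopy equivalence in each simplicial degree, and hence an equivalence.
\end{proof}

\section{Computations}\label{sec:computations}

In this section we compute geometric fixed points, and we work out the double coset formula for orthogonal groups. Throughout, $A$ is a flat $E_L$-ring.

\subsection{Geometric fixed points}

\begin{thm}\label{thm:phi}
For every closed subgroup $K\le G$, there is a natural stable equivalence
\[ \Phi^KN_H^GA\simeq\hocolim_{U\in\cT_K^\fin(G/H)}\Phi^KN_UA. \]
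If $U$ consists of tubes about the finite orbits through $g_1H,\dots,g_rH$, then
\[ \Phi^KN_UA\simeq\bigwedge_{i=1}^r\Phi^{H\cap g_i^{-1}Kg_i}A. \]
\end{thm}
\begin{proof}
The first equivalence is Proposition~\ref{prop:descent}. The second follows from Theorem~\ref{thm:B} and Proposition~\ref{prop:finite}, since geometric fixed points preserve derived smash products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The set $(G/H)^{K^0}$ is the union of the finite $K$-orbits. If it is finite, let $U$ consist of disjoint tubes, one about each of these orbits. The poset $\{U\}$ is then a $K$-Weiss cover. So $\Phi^KN_H^GA\simeq\Phi^KN_UA$ by Proposition~\ref{prop:descent}, and Theorem~\ref{thm:phi} computes the right side.
\end{proof}

\begin{cor}
If $H$ contains a maximal torus $T$ of $G$, then
\[ \Phi^TN_H^GA\simeq(\Phi^TA)^{\wedge\chi(G/H)}. \]
\end{cor}
\begin{proof}
Every point of $(G/H)^T$ is represented by an element that normalizes $T$. The number of these points is the index of the Weyl group of $H$ in that of $G$, which is the Euler characteristic $\chi(G/H)$. Now apply Theorem~\ref{thm:D}.
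\end{proof}

\begin{cor}
Let $H$ be finite, and let $\underline EG$ be the universal space for the finite subgroups of $G$. Then $N_H^GA$ is the homotopy pushout of
\[ \bS\longleftarrow\Sigma_+^\infty\underline EG\longrightarrow\underline EG_+\wedge N_H^GA. \]
In particular, $\Phi^{\bT}\THR(A)\simeq\Phi^{O(2)}\THR(A)\simeq\bS$ for a flat ring spectrum with anti-involution $A$.
\end{cor}
\begin{proof}
If $K$ has positive dimension, then $\{\emptyset\}$ is a $K$-Weiss cover of $G/H$, so the unit $\bS\to N_H^GA$ is a $\Phi^K$-equivalence. By (S1), its cofiber $X$ satisfies $\underline EG_+\wedge X\simeq X$. The last statement follows from Proposition~\ref{prop:thr}.
\end{proof}

\subsection{Formulae for orthogonal groups}

\begin{exm}
Take $G=O(2)$, $H=D_2$, and $K=D_{2m}$, the dihedral group of order $2m$. The double coset space is the arc from $1$ to $\zeta=e^{\pi i/m}$, and its interior points have trivial stabilizer. Corollary~\ref{cor:interval} gives
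\[ \iota_{D_{2m}}^*N_{D_2}^{O(2)}A\simeq N_{D_2}^{D_{2m}}A\wedge^{\bL}_{N_e^{D_{2m}}\iota_e^*A}N_{\zeta D_2\zeta^{-1}}^{D_{2m}}c_\zeta A. \]
For rings with anti-involution this is~\cite[Theorem~1.3]{AKGH}.
\end{exm}

\begin{exm}
Take $G=O(n+1)$ and $H=K=O(n)$ with $n\ge1$, so that $G/H=S^n$ and $L$ is the standard representation. The orbits are the two poles and the spheres of latitude $O(n)/O(n-1)$. The second pole is represented by the reflection in the last coordinate, which centralizes $O(n)$. The other orbits are represented by rotations in the last two coordinates, which centralize $O(n-1)$. Corollary~\ref{cor:interval} gives an equivalence of genuine $O(n)$-spectra
\[ \iota_{O(n)}^*N_{O(n)}^{O(n+1)}A\simeq A\wedge^{\bL}_{N_{O(n-1)}^{O(n)}\iota_{O(n-1)}^*A}A. \]
For $n=1$ this is the description of $\THR$ in~\cite{DMPR}. For $n\ge2$, the ring over which the smash product is taken is itself a norm along an inclusion of infinite index.
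\end{exm}

\end{document}
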